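# Mean dimension of ASD moduli spaces under nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuo and Tsukamoto computed the local mean dimension, and Tsukamoto the mean dimension, of the space of SU(2) anti-self-dual (ASD) connections with curvature at most $d$ on the round cylinder, for $d$ outside a countable set. We extend both formulas to every product $\mathbb R^k\times N$ with $N$ closed and of nonnegative Ricci curvature. On the cylinder we extend them to every compact simple simply connected gauge group. On $\mathbb R^4$ there are no exceptional values, and the space of SU(2) ASD connections with $|F|\le d$ has mean dimension exactly $d^2/\pi^2$. On $\mathbb R\times S^1\times S^2$ we exhibit an exceptional value at which the formula is false.

## 1. Results

Let $X=\mathbb R^k\times N$, where $1\le k\le4$ and $N$ is a closed connected oriented Riemannian $(4-k)$-manifold with $\mathrm{Ric}\ge0$. For $k=4$, $N$ is a point of volume 1. A *cube* is the product of an axis-parallel cube with $N$. Put $Q_R=[0,R]^k\times N$.

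Let $G$ be a compact simple simply connected Lie group with dual Coxeter number $h$. Normalize the inner product on $\mathfrak g$ so that
$$E(A,\Omega)=\frac1{8\pi^2}\int_\Omega|F_A|^2$$
is the instanton number for ASD connections on closed manifolds. For $SU(n)$ the inner product is $-\mathrm{tr}$ and $h=n$.

Fix any $SO(4)\times G$-invariant norm $|\cdot|_\bullet$ on $\Lambda^-\otimes\mathfrak g$, for example the operator norm or the Euclidean norm $|\cdot|$. Let $\mathcal M_d$ be the space of gauge classes of ASD connections on $X\times G$ with $\sup|F_A|_\bullet\le d$. It is compact in the $C^\infty_{loc}$ topology, and $\mathbb R^k$ acts on it by translation. Define
$$\rho(A)=\lim_{R\to\infty}R^{-k}\sup_{x\in\mathbb R^k}E(A,x+Q_R),\qquad \rho(d)=\sup_{[A]\in\mathcal M_d}\rho(A).$$
Let $\mathcal D$ be the at most countable set of $d>0$ at which the left limit $\rho(d-)$ differs from $\rho(d)$.

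**Previous results.** Take the round cylinder $\mathbb R\times S^3$, $G=SU(2)$ and the operator norm. Matsuo and Tsukamoto [MT2], building on [MT1], proved $\dim_{loc}(\mathcal M_d:\mathbb R)=8\rho(d)$ for $d\notin\mathcal D$. Tsukamoto [T1] then proved $\dim(\mathcal M_d:\mathbb R)\le8\rho(d)$ for all $d$, and hence equality for $d\notin\mathcal D$. These proofs use a uniformly positive Weitzenböck term and the irreducibility of all non-flat connections. To my knowledge this is the only manifold and group for which such a formula was known. There are estimates on infinite connected sums in [T4], and the analogous formula for Brody curves is in [T3].

**Theorem A.** *Suppose that $G=SU(2)$, or that $k=1$, $\pi_1(N)$ is finite and $G$ is arbitrary. Then for every $d>0$,*
$$4h\,\rho(d-)\le\dim_{loc}(\mathcal M_d:\mathbb R^k)\le\dim(\mathcal M_d:\mathbb R^k)\le4h\,\rho(d).$$
*In particular both dimensions equal $4h\rho(d)$ for $d\notin\mathcal D$. The upper bound holds for all $X$ and $G$ as above.*

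This contains the main theorems of [MT2] and [T1]. It also covers the range $1\le d\le\sqrt3$ for the Euclidean norm, left open in the appendix of [MT2].

**Theorem B (no exceptional values).**

1. *Let $k\ge2$, let $N$ be a flat torus or a point, and use the Euclidean norm. For every $G$ and every $d>0$,*
$$\dim_{loc}(\mathcal M_d:\mathbb R^k)=\dim(\mathcal M_d:\mathbb R^k)=\frac{h\operatorname{vol}(N)}{2\pi^2}\,d^2.$$
2. *Let $X=\mathbb R^4$ and $G=SU(2)$, with any invariant norm. For every $d>0$, both dimensions equal $8\rho(d)=8\rho(1)d^2$.*

The next theorem settles two points left open in [MT2].

**Theorem C.** *Let $X$ be the round cylinder and $G=SU(2)$.*

1. *If $\sup|F_A|_\bullet<d$, then $\dim_{[A]}(\mathcal M_d:\mathbb R)=8\rho(A)$. No non-degeneracy assumption is needed.*
2. *For the operator norm, $\mathcal M_1$ consists of the flat connection and the translates of the BPST instanton. In particular $1\notin\mathcal D$.*

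**Theorem D (the exceptional set is necessary).** *Let $X=\mathbb R\times S^1\times S^2$, with $S^2$ the unit sphere, and let $G=SU(2)$. Then $1\in\mathcal D$ for both the operator and the Euclidean norm. For the Euclidean norm,*
$$\dim(\mathcal M_1:\mathbb R)=0<8\rho(1).$$

I do not decide whether $\mathcal D$ is empty for the round cylinder.

**Method and credit.** On a cube of side $L$ we count linearized solutions with accuracy $L^{-p}$, for arbitrary $p$. All other estimates may then lose a fixed power of $L$, and estimates that weak need neither a spectral gap nor irreducibility.

Several ideas are borrowed. Closing up a long piece to apply the index theorem comes from [MT2]. The use of metric mean dimension comes from [T1]. The norm in §5 adapts Taubes's norm [Ta, D]. Section 8 uses a holomorphic variant of the argument of [T2].

## 2. Preliminaries

Constants $C,c>0$ and error terms $o(\cdot)$ are uniform over $\mathcal M_d$. By Uhlenbeck's theorem and elliptic regularity [DK, Ch. 2], its elements have connection matrices uniformly bounded in every $C^m$ on balls of a fixed radius. Local elliptic estimates are therefore uniform. We regard $G$ as a group of unitary matrices.

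Put
$$\delta_\Omega(A,B)=\inf_g\|g(A)-B\|_{L^\infty(\Omega)},\qquad \mathrm{dist}=\sum_{n\ge1}2^{-n}\min\bigl(1,\delta_{[-n,n]^k\times N}\bigr).$$
Then $\mathrm{dist}$ metrizes $\mathcal M_d$. Let $\mathrm{dist}_\Omega$ be its supremum over translations by vectors in the $\mathbb R^k$-projection of $\Omega$.

Recall that $\mathrm{Widim}_\varepsilon$ is the least dimension of a polyhedron receiving a continuous map with fibres of diameter at most $\varepsilon$. For closed $Y\subset\mathcal M_d$,
$$\dim(Y:\mathbb R^k)=\lim_{\varepsilon\to0}\lim_{R\to\infty}R^{-k}\sup_x\mathrm{Widim}_\varepsilon(Y,\mathrm{dist}_{x+Q_R}).$$
The local mean dimension $\dim_{[A]}$ is the limit of this quantity over shrinking closed $\mathrm{dist}_X$-balls about $[A]$, and $\dim_{loc}=\sup_A\dim_{[A]}$.

Write $\#(Y,\delta,\varepsilon)$ for the least number of sets of $\delta$-diameter at most $\varepsilon$ that cover $Y$. Let $\mathcal K\subset\mathcal M_d$ be closed and invariant. We use three standard facts.

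* **(F1)** The unit ball of an $n$-dimensional normed space has $\mathrm{Widim}_{1/2}=n$ [G].
* **(F2)** Mean dimension is at most metric mean dimension [LW, Theorem 4.2; see also T3, §2.1]:
$$\dim(\mathcal K:\mathbb R^k)\le\liminf_{\varepsilon\to0}\limsup_{R\to\infty}\frac{\log\#(\mathcal K,\mathrm{dist}_{Q_R},\varepsilon)}{R^k\log(1/\varepsilon)}.$$
* **(F3)** The number $\rho(\mathcal K):=\lim_RR^{-k}\sup_{A\in\mathcal K}E(A,Q_R)$ equals $\sup_{A\in\mathcal K}\rho(A)$. It also equals $\int E(\cdot,Q_1)\,d\mu$ for some ergodic probability measure $\mu$ on $\mathcal K$. This follows from empirical measures, ergodic decomposition and the ergodic theorem, as in [T1, §2.2].

Write $X=\mathbb R\times Y^3$ and identify $\Lambda^\pm$ with $T^*Y$. For ASD $A$, the Weitzenböck formula on $\Omega^+(\mathrm{ad})$ is
$$2d_A^+d_A^*=\nabla_A^*\nabla_A+\mathrm{Ric}.$$
Put $e_A(\phi)=|\nabla_A\phi|^2+\langle\mathrm{Ric}\,\phi,\phi\rangle$. Call $A$ **obstructed** if $e_A(\phi)\equiv0$ for some nonzero $\phi\in\Omega^+(\mathrm{ad})$.

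For any connection $B$, put $D_B=d_B^*\oplus\sqrt2\,d_B^+$. Then
$$D_BD_B^*\ge\nabla_B^*\nabla_B-C|F_B^+|.\tag{1}$$
The symbol $\Delta$ denotes the nonnegative Laplacian on functions.

## 3. Counting approximate solutions

Let $Q$ be a cube of large integer side $L$. Let $Q^j$ be the concentric cube of side $L-2j$. Let $Z=Z(A)$ be the stabilizer of $A$ in the gauge group of $X$.

**Proposition 3.1.** *Fix $p\ge1$. For $[A]\in\mathcal M_d$, put $I=4hE(A,Q)$.*

*(a) There is a closed subspace $V$ of the $L^2$ ad-valued 1-forms on $Q$, of codimension at most $I+o(L^k)$, on which*
$$\|a\|_{L^2(Q^3)}\le CL\|D_Aa\|_{L^2(Q)}+L^{-p}\|a\|_{L^2(Q)}.$$

*(b) There is a $Z$-invariant space $W_Q$ of smooth ad-valued 1-forms supported in $Q^1$, of finite dimension at least $I-o(L^k)$, on which*
$$\|a\|_{C^m}\le C_m\|a\|_{L^2},\qquad \|D_Aa\|_{L^2}+\|D_Aa\|_{L^\infty}\le CL^{-p}\|a\|_{L^2}.$$

*Proof.* By translation, assume $Q=Q_L$.

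**Step 1: closing up.** Fix a $\mathbb Z^k$-periodic triangulation of $X$ refining the unit cubes. Since $G$ is 2-connected, a $\Lambda$-Lipschitz map from the boundary of a simplex of dimension at most 3 to $G$ has a $C(\Lambda)$-Lipschitz extension. The uniformity follows from Arzelà–Ascoli. Induction over skeleta thus gives a section of the principal bundle over $\partial Q$ with bounded covariant derivative.

Extend this section over $Q\setminus Q^2$ by radial parallel transport, and smooth it at a fixed small scale. In the resulting gauge $A$ is bounded in every $C^m$. Cut off its connection matrix near $\partial Q$ and identify opposite faces.

We obtain a connection $A'$ on a bundle over $M=(\mathbb R/L\mathbb Z)^k\times N$. It has uniform local $C^m$ bounds and equals $A$ on $Q^1$. Since $\chi(M)=\sigma(M)=0$, the index theorem [AHS] gives
$$\operatorname{ind}D_{A'}=I+O(L^{k-1}).$$

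**Step 2: a collar estimate.** Let $B$ be $A$ or $A'$. Let $\Sigma\subset Q\setminus Q^3$, and let $\Sigma'$ be its 1-neighbourhood in $X$ or $M$ respectively. We claim that, after imposing $O(L^{k-1/2})$ continuous linear conditions on $a\in L^2(\Sigma')$,
$$\|a\|_{L^2(\Sigma)}\le C\|D_Ba\|_{L^2(\Sigma')}+L^{-p-2}\|a\|_{L^2(\Sigma')}.\tag{2}$$

Cover $\Sigma$ by $O(L^{k-1})$ balls $U$ of a small fixed radius, whose doubles $2U$ have bounded overlap. By (1) and Kato's inequality, $D_BD_B^*$ with Dirichlet conditions on $2U$ is uniformly positive. So $D_B$ has a bounded right inverse on $L^2(2U)$. The orthogonal projection $a_0$ of $a$ to $\ker D_B\subset L^2(2U)$ therefore satisfies $\|a-a_0\|\le C\|D_Ba\|$.

Every interior $H^m$ norm of $a_0$ is at most $C_m\|a\|_{L^2(2U)}$. Require the Fourier coefficients of a cut-off of $a_0$ to vanish at frequencies up to $L^{1/8}$. These $O(L^{1/2})$ conditions give
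$$\|a_0\|_{L^2(U)}\le C_mL^{-m/8}\|a\|_{L^2(2U)}.$$
Take $m$ large and sum the squares over the balls. This proves (2).

**Step 3: small eigenvalues.** Let $n(\lambda)$ be the number of Dirichlet eigenvalues of $D_A^*D_A$ on $Q^2$ that are at most $\lambda^2$. We claim
$$I-o(L^k)\le n(L^{-p})\le n(L^{-1})\le I+o(L^k).\tag{3}$$

Let $\chi$ be a cut-off with bounded gradient, supported in $Q^2$ and equal to 1 on $Q^3$. Apply (2) to $a\in\ker D_{A'}$ with $\Sigma=M\setminus Q^3$. On a subspace of dimension at least $I-o(L^k)$ we get $\|\chi a\|\ge\frac12\|a\|$ and $\|D_A(\chi a)\|\le L^{-p}\|\chi a\|$. Min–max gives the first inequality.

Min–max also gives $n(L^{-1})\le\operatorname{ind}D_{A'}+n'$, where $n'$ counts the eigenvalues of $D_{A'}D_{A'}^*$ up to $L^{-2}$. Use (1), semigroup domination [HSU] and the Golden–Thompson inequality. For $1\le t\le L^2$ they give
$$n'\le C\operatorname{Tr}e^{-t(\Delta-C1_{M\setminus Q^1})}\le Ct^{-1/2}\bigl(L^k+e^{Ct}L^{k-1}\bigr).$$
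Letting $L\to\infty$ and then $t\to\infty$ shows that $n'=o(L^k)$. This proves (3).

**Step 4: conclusion.** For (a), impose the conditions of (2) with $\Sigma=Q^2\setminus Q^3$. Also require $\chi a$ to be orthogonal to the first $n(L^{-1})$ Dirichlet eigenforms. Then $\|\chi a\|\le L\|D_A(\chi a)\|$, and (2) gives the estimate.

For (b), start with the span of the first $n(L^{-p})$ eigenforms, extended by zero. Let $\mathbb D=D_A+D_A^*$ be the associated self-adjoint Dirac operator on $X$. Apply $f(\mathbb D)$, where $f$ is even and Schwartz, $f(0)=1$, and $\operatorname{supp}\hat f\subset[-1,1]$.

By finite propagation speed, supports grow by at most 1. The operator $f(\mathbb D)$ commutes with $Z$ and $\mathbb D$, and it is uniformly bounded from $L^2$ to $L^2$ and to every $C^m$. Finally, $\|f(\mathbb D)a-a\|_{L^2}\le C\|D_Aa\|_{L^2}$. The image is therefore the required $W_Q$. ∎

## 4. The upper bound

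**Proposition 4.1.** *Every closed invariant $\mathcal K\subset\mathcal M_d$ satisfies $\dim(\mathcal K:\mathbb R^k)\le4h\rho(\mathcal K)$.*

The proof uses two lemmas. The first patches gauges at the cost of a bounded number of parameters per cube.

**Lemma 4.2.** *Tile $Q_R$ by $J$ cubes of side $K\ge3$, and enlarge them to concentric cubes $P_j$ of side $K+2$. If $K\eta$ is small, then every $\mathcal B\subset\mathcal M_d$ satisfies*
$$\#(\mathcal B,\delta_{Q_R},CK\eta)\le\eta^{-CJ}\prod_j\#(\mathcal B,\delta_{P_j},\eta).$$

*Proof.* Intersecting the covers, we may assume that $\mathcal B$ has diameter at most $\eta$ for every $\delta_{P_j}$. Fix $A\in\mathcal B$. For each $B\in\mathcal B$, choose $g_j^B$ with $|g_j^B(B)-A|\le2\eta$ on $P_j$. At one fixed point of each nonempty $P_i\cap P_j$, record $g_i^B(g_j^B)^{-1}\in G$ to accuracy $\eta$. There are at most $\eta^{-CJ}$ possible records.

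Suppose $B$ and $B'$ have the same record, and put $f_j=(g_j^{B'})^{-1}g_j^B$. For the connection induced by $B$ and $B'$ we have $|\nabla f_j|\le C\eta$. Since $|f_i-f_j|\le C\eta$ at one point of $P_i\cap P_j$, we have $|f_i-f_j|\le CK\eta$ on all of it.

Take a partition of unity $\chi_j$ with bounded gradients. Let $f$ be the nearest-point projection of $\sum\chi_jf_j$ to $G$. This projection is $G\times G$-equivariant, so $|f(B)-B'|\le CK\eta$. ∎

**Lemma 4.3.** *Fix $p>7$ and put $L=\lceil\varepsilon^{-1/p}\rceil$. Suppose $\mathcal B\subset\mathcal K$ has $\delta_Q$-diameter at most $\varepsilon$, where $Q$ has side $L$. Then, as $\varepsilon\to0$,*
$$\log\#(\mathcal B,\delta_{Q^4},CL^5\varepsilon^2)\le(4h\rho(\mathcal K)+o(1))L^k\log(1/\varepsilon).$$

*Proof.* Fix $A\in\mathcal B$, and represent each element of $\mathcal B$ as $A+b$ with $|b|\le2\varepsilon$ on $Q$. Decompose $b=a+d_Au$ orthogonally, with $u\in H^1_0(Q)$ and $d_A^*a=0$. The ASD equation gives $d_A^+a=-(b\wedge b)^+$. Using Kato's and Poincaré's inequalities for $u$, we obtain
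$$|D_Aa|\le C\varepsilon^2,\qquad \|a\|_{L^2(Q)}\le CL^2\varepsilon,\qquad\|u\|_{L^2(Q)}\le CL^3\varepsilon.$$
Interior estimates bound $a$, and hence $d_Au=b-a$, by $CL^2\varepsilon$ on $Q^1$. Thus $|u|\le CL^3\varepsilon$ on $Q^2$, and there
$$e^u(A+b)=A+a+O(L^5\varepsilon^2).\tag{4}$$

Consider the Hilbert norm $(\|a\|_{L^2(Q)}^2+\varepsilon^{-2}\|D_Aa\|_{L^2(Q)}^2)^{1/2}$. Our forms $a$ lie in its ball of radius $CL^2\varepsilon$. Restriction to $L^2(Q^3)$ has norm at most 1. By Proposition 3.1(a), it has norm at most $CL\varepsilon$ on a closed subspace of codimension
$$n\le(4h\rho(\mathcal K)+o(1))L^k.$$

Record the component of $a$ orthogonal to this subspace to accuracy $CL^2\varepsilon^2$. This needs at most $(3/\varepsilon)^n$ records. Two forms with the same record differ by at most $CL^3\varepsilon^2$ in $L^2(Q^3)$. By interior estimates the same bound holds in $L^\infty(Q^4)$. Now use (4). ∎

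*Proof of Proposition 4.1.* Put
$$s(\varepsilon)=\limsup_{R\to\infty}R^{-k}\log\#(\mathcal K,\delta_{Q_R},\varepsilon).$$
Compactness and Lemma 4.2 with $K=3$ show that $s(\varepsilon)$ is finite.

Cover $\mathcal K$ at scale $\varepsilon$ on the cube obtained by enlarging $Q_R$ by 5 in each direction. To each piece apply Lemma 4.3, and then Lemma 4.2 with $K=L-10$. Put $\gamma=2-7/p$. Since $CL^6\varepsilon^2\le\varepsilon^\gamma$ for small $\varepsilon$, we get
$$s(\varepsilon^\gamma)\le s(\varepsilon)+(4h\rho(\mathcal K)+o(1))\log(1/\varepsilon).$$
Iteration gives
$$\liminf_{\varepsilon\to0}\frac{s(\varepsilon)}{\log(1/\varepsilon)}\le\frac{4h\rho(\mathcal K)}{\gamma-1}.$$
A set of $\delta$-diameter at most $\varepsilon$ on $Q_R$ enlarged by $1+\log_2(1/\varepsilon)$ has $\mathrm{dist}_{Q_R}$-diameter at most $2\varepsilon$. Apply (F2) and let $p\to\infty$. ∎

## 5. The lower bound

For a cube $U$, consider the inequalities
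$$\int_U|\phi|^2\le c_1\int_Ue_A(\phi),\qquad \min_{z\in Z(A)}\|g-z\|_{L^\infty(U)}\le c_2\|d_Ag\|_{L^\infty(U)},\tag{5}$$
for all $\phi\in\Omega^+(\mathrm{ad})$ and all gauge transformations $g$ on $U$. Call a cube of side $L$ **good** if (5) holds on it with $c_1=L^7$ and $c_2=L^2$. Let $\mathcal E_{n,c}\subset\mathcal M_d$ be the set where (5) holds on $[-n,n]^k\times N$ with $c_1=c_2=c$.

**Lemma 5.1.** *The sets $\mathcal E_{n,c}$, for $n,c\in\mathbb N$, are closed. Their union is the set of unobstructed connections. For $L\ge L_0(n,c)$, a cube of side $L$ is good whenever it contains a cube of side $2n$ satisfying (5) with constants $c$.*

*Proof.* For fixed $\phi$ and $g$ the inequalities pass to limits, because elements of $Z(A_j)$ subconverge to elements of $Z(\lim A_j)$. So the sets are closed. Their elements are clearly unobstructed.

Conversely, let $A$ be unobstructed. The solutions of $e_A(\phi)=0$ on growing cubes form a decreasing sequence of finite-dimensional spaces, which is therefore eventually zero. Rellich's lemma then gives the first inequality.

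The group $Z$ is the centralizer of finitely many holonomies $H_i$ at a point $x$, by the descending chain condition for compact Lie groups. On a cube containing the corresponding loops, $|g(x)H_i-H_ig(x)|\le C\|d_Ag\|_\infty$. The conjugation orbit of $(H_i)$ is an embedded copy of $G/Z$. Hence $|g(x)-z(x)|\le C\|d_Ag\|_\infty$ for some $z\in Z$. Integrating $|d|g-z||\le|d_Ag|$ gives the second inequality. The constants in this paragraph may depend on $A$.

For the last assertion, the same integration gives $c_2=C(n,c)L$. The Neumann–Poincaré inequality applied to $|\phi|$ gives $c_1=C(n,c)L^{k+2}$. ∎

Let $S$ be a nonempty finite union of good cubes of side $L$. For $\lambda>0$, let $\mathcal G_\lambda=(\Delta+1_S+\lambda)^{-1}$, acting on bounded functions. It preserves positivity, and $\mathcal G_\lambda(1_S+\lambda)=1$. Define
$$\|\xi\|_*=\|\xi\|_\infty+\sup_{\lambda>0}\bigl\|\mathcal G_\lambda|\xi|\bigr\|_\infty.$$
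If $\xi$ is supported in $S$, then $\|\xi\|_*\le2\|\xi\|_\infty$. Let $\mathcal X$ be the Banach space of continuous sections of $\Lambda^+\otimes\mathrm{ad}$ with finite norm.

**Lemma 5.2.** *There is a linear operator $T$ on $\mathcal X$, with values in $C^1$ sections, such that $d_A^+d_A^*T\xi=\xi$ and*
$$\|T\xi\|_\infty+\bigl\||\nabla_AT\xi|^2\bigr\|_*^{1/2}\le CL^{11}\|\xi\|_*.$$
*The constant is independent of $S$.*

*Proof.* Assume $\|\xi\|_*=1$. For $0<\lambda\le1$, let
$$\phi=(\nabla_A^*\nabla_A+\mathrm{Ric}+\lambda)^{-1}\xi,\qquad m=\sup|\phi|<\infty.$$
Interior estimates give $|\nabla_A\phi|\le C(m+1)$. We show that $m\le CL^{11}$, and may assume $m\ge2$.

Kato's inequality gives
$$|\phi|\le\mathcal G_\lambda(|\xi|+1_S|\phi|)\le1+\max_S|\phi|.$$
So $|\phi(x_0)|\ge m-1$ at some point $x_0$ of a good cube $Q\subset S$. We also have
$$\Delta|\phi|^2+2e_A(\phi)\le2m|\xi|.\tag{6}$$
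The Green kernel of $\Delta+L^{-2}$ has total mass $L^2$. It is at least $cL^{2-k}$ on $Q\times Q$, as one sees by integrating the product heat kernel over times in $[L^2,2L^2]$. Hence (6) gives
$$(m-1)^2\le|\phi(x_0)|^2\le m^2+2mL^2-cL^{2-k}\int_Qe_A(\phi).$$
Thus $\int_Qe_A(\phi)\le CL^km$. On the other hand, the gradient bound and goodness give
$$cm^2\le\int_Q|\phi|^2\le L^7\int_Qe_A(\phi).$$
So $m\le CL^{11}$.

Now let $\lambda\to0$ along a fixed ultrafilter. By local elliptic estimates the limit $\phi$ exists in $C^1_{loc}$, and it is linear in $\xi$. Put $T\xi=2\phi$. The limit satisfies (6) with $m=CL^{11}$. Therefore, for every $\lambda>0$,
$$(\Delta+1_S+\lambda)|\phi|^2+2|\nabla_A\phi|^2\le2m|\xi|+(1_S+\lambda)m^2.$$
Applying $\mathcal G_\lambda$ gives $2\mathcal G_\lambda|\nabla_A\phi|^2\le2m+m^2$. ∎

The next lemma removes the stabilizer at bounded cost. Its norms are $L^2$ norms.

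**Lemma 5.3.** *There are a subspace $W_Q'\subset W_Q$ of codimension at most $(\dim G)^2$ and a vector $w_Q\in W_Q$ with $\|w_Q\|^2\le\dim G$ such that*
$$\|a-b\|\le\sqrt2\,\|z(w_Q+a)-(w_Q+b)\|$$
*for all $z\in Z$ and all $a,b$ in the unit ball of $W_Q'$.*

*Proof.* Evaluation at points shows that every irreducible real $Z$-module $V$ occurring in $W_Q$ occurs in $\mathfrak g$. If its multiplicity is less than $\dim V$, discard its isotypic component. Otherwise set aside $\dim V$ orthogonal copies of $V$. In their sum take $w_V=(e_1,\dots,e_{\dim V})$, where $(e_i)$ is an orthonormal basis of $V$.

Let $w_Q=\sum w_V$. Let $W'_Q$ be the orthogonal complement of everything discarded or set aside. The operator norm is at most the Hilbert–Schmidt norm, so $\|za-a\|\le\|zw_Q-w_Q\|$. Hence
$$\|a-b\|\le\|za-b\|+\|zw_Q-w_Q\|,$$
and the two vectors on the right are orthogonal. ∎

Tile $X$ by the $L\mathbb Z^k$-translates of $Q_L$. Let $\Omega$ range over cubes made of $n^k$ tiles, and put
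$$\rho_L(A)=\limsup_{n\to\infty}\,(nL)^{-k}\sup_\Omega\sum_{\text{good tiles }Q\subset\Omega}E(A,Q).$$

**Proposition 5.4.** *If $\sup|F_A|_\bullet<d$, then $\dim_{[A]}(\mathcal M_d:\mathbb R^k)\ge4h\rho_L(A)-o(1)$ as $L\to\infty$, uniformly in $A$.*

*Proof.* Take $p=14$ in Proposition 3.1. Let $S$ be the union of the good tiles in $\Omega$; we may assume it is nonempty. Let $\mathbf B$ be the unit ball of $\bigoplus_{Q\subset S}W_Q'$ for the norm $\max_Q\|a_Q\|_{L^2}$. Below, $r>0$ is small and independent of $\Omega$.

**Construction of a family.** For $a\in\mathbf B$, put $\alpha=r\sum_Q(w_Q+a_Q)$. Then
$$\||\alpha|^2\|_*\le Cr^2,\qquad\|d_A^+\alpha\|_*\le CL^{-14}r.$$
Put $\beta=\alpha+d_A^*T\xi$. The connection $A+\beta$ is ASD exactly when
$$\xi=-d_A^+\alpha-(\beta\wedge\beta)^+.$$
By Cauchy–Schwarz, $\||\beta_1||\beta_2|\|_*\le\||\beta_1|^2\|_*^{1/2}\||\beta_2|^2\|_*^{1/2}$. Together with Lemma 5.2, this shows that for small $r$ the right side is a contraction of a ball of radius $CL^{-14}r$ in $\mathcal X$.

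Its fixed point depends continuously on $a$ and satisfies
$$|\beta-\alpha|\le CL^{-3}r.\tag{7}$$
Elliptic bootstrapping gives $\|\beta\|_{C^m}\le C(L,m)r$. So for small $r$, the formula $\Psi(a)=[A+\beta]$ defines a continuous map from $\mathbf B$ into any prescribed $\mathrm{dist}_X$-ball about $[A]$ in $\mathcal M_d$.

**Separation.** Suppose $\mathrm{dist}_\Omega(\Psi(a),\Psi(b))\le\varepsilon$, where $\varepsilon<2^{-L}r^2$. On each good tile $Q\subset\Omega$ there is then a gauge transformation $g$ with $|g(A+\beta_a)-(A+\beta_b)|<r^2$. In particular $|d_Ag|\le Cr$.

By goodness, $g=e^uz$ with $z\in Z$, $|u|\le CL^2r$ and $|d_Au|\le Cr$. Put
$$v=z(w_Q+a_Q)-(w_Q+b_Q)\in W_Q.$$
Expanding the gauge action and using (7), we get
$$rv=d_Au+O(L^2r^2+L^{-3}r)\quad\text{on }Q.$$
Pair this with $v$ and integrate by parts. Since $\|d_A^*v\|_{L^2}\le CL^{-14}\|v\|_{L^2}$ and $\operatorname{vol}Q\le CL^4$, we obtain
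$$\|v\|_{L^2}\le C(L^{-10}+L^4r+L^{-1})\le\tfrac14$$
for $L$ large and $r$ small. Lemma 5.3 now gives $\max_Q\|a_Q-b_Q\|\le\frac12$.

By (F1), the prescribed ball has $\mathrm{Widim}_\varepsilon$, for $\mathrm{dist}_\Omega$, at least
$$\sum_{Q\subset S}\dim W_Q'\ge\sum_{Q\subset S}\bigl(4hE(A,Q)-o(L^k)\bigr).$$
Since $\varepsilon$ is independent of $\Omega$, the proposition follows. ∎

## 6. Obstructed connections

Call a non-flat SU(2) ASD connection a **constant field** if its curvature is parallel and takes values in a parallel line subbundle $\ell\subset\mathrm{ad}$. Locally $F=\omega\otimes\xi$, where $\xi$ is a unit section of $\ell$.

**Lemma 6.1.**

1. *If $e_A(\psi)\equiv0$, then the values of $F_A$ commute with those of $\psi$.*
2. *If $k=1$ and $\pi_1(N)$ is finite, then no connection is obstructed and there are no constant fields.*
3. *If $G=SU(2)$, then every non-flat $[A]\in\mathcal M_d$ that is obstructed or reducible is a constant field.*

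*Proof.* (1) Let $t$ be the first coordinate of $\mathbb R^k$. The Riemann tensor vanishes on $\partial_t$, so $\nabla_A\psi=0$ implies $[F(\partial_t,v),\psi]=0$ for all $v$. By anti-self-duality, the $F(\partial_t,v)$ span all values of $F$.

(2) Regard an obstruction $\psi$ as a map $TN\to\mathrm{ad}$. Then $(\ker\psi)^\perp$ is a nonzero parallel subbundle of $TN$ on which Ric vanishes. Likewise, a constant field gives a parallel line field on $N$. In either case de Rham's theorem splits off a Ricci-flat factor from the universal cover of $N$. This factor has dimension at most 3, so it is Euclidean. That contradicts compactness of the cover.

(3) In the obstructed case, (1) shows that the image of $\psi$ is a parallel line bundle $\ell$ containing the values of $F$. The reducible case gives such an $\ell$ directly. Thus $F$ is a bounded harmonic $\ell$-valued ASD form. It satisfies
$$(\Delta_{\mathbb R^k}+\nabla_N^*\nabla_N+\mathrm{Ric})F=0.$$
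Expand in eigensections on $N$. A bounded solution of $(\Delta_{\mathbb R^k}+\lambda)f=0$ vanishes if $\lambda>0$ and is constant if $\lambda=0$. Hence $F$ is parallel. ∎

**Proposition 6.2.** *Let $A$ be a constant field. Alternatively, let $N$ be a flat torus or a point, and let $A$ be induced from a constant field by the principal homomorphism $SU(2)\to G$. Then there are unobstructed ASD connections $A_\varepsilon$, converging to $A$ uniformly with all derivatives, with $\rho(A_\varepsilon)=\rho(A)$. They are pulled back from a compact quotient of $X$.*

*Proof.* **Step 1: a constant field descends to a compact quotient.** The time-one flow of a parallel vector field $v$ pulls $[A]$ back to $[A+\iota_vF]$. By Bochner's theorem, every class in $H^1(X;\ell)=H^1(N;\ell)$ has a parallel representative. Since $\omega$ is nondegenerate, the linear map $v\mapsto[\iota_vF]$ is onto.

The classes in a full lattice of $H^1(X;\ell)$ are induced by gauge transformations with values in $\exp\ell$. So the $v$ whose flow fixes $[A]$ form a cocompact set, and one of them has nonzero $\mathbb R^k$-component.

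The connection descends to the quotient by this flow. That quotient is $\mathbb R^{k-1}\times N'$, with $N'$ closed and of nonnegative Ricci curvature. After $k$ steps we reach a closed manifold $M$. It is locally a product with a line, so $\chi(M)=\sigma(M)=0$.

**Step 2: deformation for SU(2).** On $M$, write $\mathrm{ad}=\ell\oplus\mathfrak m$. Let $H$ be the kernel of $D_A$ on $\mathfrak m$-valued forms. The index theorem gives $\dim H\ge8c_2\ge8$.

By the Weitzenböck formula and Lemma 6.1(1), the obstruction space $H_A^2$ has a basis $\sigma_i\otimes\xi$, for $1\le i\le b$ with $0\le b\le3$. Here the $\sigma_i$ are locally defined, orthonormal, parallel self-dual forms. Let $I_i$ be the corresponding local Kähler structures, and let $j$ be the complex structure on $\mathfrak m$ determined by $\xi$.

The operators $J_i=I_i\otimes j$ are globally defined, anticommuting, symmetric involutions. They preserve $H$, because for each $I_i$ the operator $D_A$ is $\bar\partial_A^*\oplus\bar\partial_A$, up to normalization. The quadratic part of the Kuranishi map [DK, §4.2] on $H$ is a nonzero multiple of
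$$q(a)=(\langle J_ia,a\rangle_{L^2})_{i\le b}.$$
Its derivative is onto at every $a\ne0$, since the $J_ia$ are orthogonal and nonzero.

We claim that $q$ has a nonzero zero. This is trivial for $b=0$. Otherwise let $H_\pm$ be the eigenspaces of $J_1$. We look for $a=a_++a_-$ with unit vectors $a_\pm\in H_\pm$.

If $b\ge2$, then $J_2$ interchanges $H_\pm$, so both have dimension at least 4. Choose $a_-$ orthogonal to $J_ia_+$ for $2\le i\le b$.

If $b=1$, it suffices to show that $H_\pm\ne0$. Pass to a cover $\hat M$ of degree at most 2 that trivializes $\ell$. It is Kähler, and the rank-two bundle splits as $\mathcal L\oplus\mathcal L^{-1}$. By Riemann–Roch, the indices of the two $J_1$-components of $D_A$ on $M$ are positive multiples of
$$-\chi(\mathcal L^{\pm2})=-2c_1(\mathcal L)^2\mp c_1(\mathcal L)c_1(\hat M).\tag{8}$$
Both are positive if $M$ is flat.

If $M$ is not flat, its universal cover carries the parallel fields $\partial_t$ and $I_1\partial_t$. By the Cheeger–Gromoll splitting theorem it is $\mathbb R^2\times S^2$, for some metric on $S^2$. Let $s$ be the area of this sphere and $n\ne0$ the degree of $\mathcal L$ on it. Then $c_1(\mathcal L)$ is represented by $\frac ns(\mathrm{vol}_{S^2}-\mathrm{vol}_{\mathbb R^2})$. By Gauss–Bonnet, (8) equals
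$$(4n^2\pm2n)\operatorname{vol}(\hat M)/s^2>0.$$
This proves the claim.

Apply the implicit function theorem to $\varepsilon^{-2}\kappa(\varepsilon\,\cdot)$, where $\kappa$ is the Kuranishi map. We obtain a smooth family of ASD connections $A_\varepsilon=A+\varepsilon a+O(\varepsilon^2)$ on $M$.

**Step 3: deformation for general $G$.** Now $M$ is a flat torus and $\mathrm{ad}=\mathfrak t\oplus\bigoplus_{\alpha>0}\mathfrak m_\alpha$. Here $\mathfrak t$ is a Cartan subalgebra, and each $\mathfrak m_\alpha$ is a nonzero even power of $\mathcal L$. We have $H^2_A=\mathbb R^3\otimes\mathfrak t$.

The kernel of $D_A$ on each $\mathfrak m_\alpha$ has dimension at least 8. Choose $a_\alpha\neq0$ in it as in the case $b=3$. The quadratic term is $\sum_\alpha q(a_\alpha)\otimes\alpha$, up to nonzero factors. It vanishes at $a=\sum a_\alpha$. Its derivative there is onto because the roots span $\mathfrak t$. We obtain $A_\varepsilon$ as before.

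**Step 4: the pull-backs are unobstructed.** For SU(2), put $\mathfrak t=\ell$. The section $F_{A_\varepsilon}(\omega)$, defined up to sign, is regular for small $\varepsilon$. After a smooth family of gauge transformations on $M$ starting at the identity, its centralizer is $\mathfrak t$. This changes $a$ only by a $d_A$-exact form. Hence no root component of $A_\varepsilon-A$ vanishes identically for small $\varepsilon\ne0$.

Suppose $e_{A_\varepsilon}(\psi)\equiv0$ on $X$. By Lemma 6.1(1), $\psi$ is $\mathfrak t$-valued. The $\mathfrak t$-component of $\nabla_{A_\varepsilon}\psi=0$ says that $\nabla_A\psi=0$, so each $|\alpha(\psi)|$ is constant. The root components then force $\alpha(\psi)=0$ for every root. Thus $\psi=0$.

Finally, $A_\varepsilon$ and $A$ have the same instanton number on $M$, and so the same energy density on $X$. ∎

## 7. Proofs of Theorems A, B and C(1)

**Lemma 7.1.** *Let $d'<d$. Let $\mu$ be an ergodic measure on $\mathcal M_{d'}$ for which almost every connection is unobstructed. Then*
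$$\dim_{loc}(\mathcal M_d:\mathbb R^k)\ge4h\int E(\cdot,Q_1)\,d\mu.$$

*Proof.* Some $\mathcal E_{n,c}$ has positive measure. Let $\mathcal F_L$ be the set of connections having a translate in $\mathcal E_{n,c}$ by a vector in $[n,L-n]^k$. Ergodicity gives $\mu(\mathcal F_L)\to1$. Therefore
$$L^{-k}\int_{\mathcal F_L}E(\cdot,Q_L)\,d\mu\longrightarrow\int E(\cdot,Q_1)\,d\mu.$$
For large $L$, the cube $Q_L$ is good for every element of $\mathcal F_L$, by Lemma 5.1. By the pointwise ergodic theorem for $L\mathbb Z^k$, some $[A]\in\mathcal M_{d'}$ has $\rho_L(A)$ at least as large as the left side. Apply Proposition 5.4 and let $L\to\infty$. ∎

Let $A$ be as in Proposition 6.2, with $\sup|F_A|_\bullet<d$. By cocompactness, the orbit closure of $A_\varepsilon$ consists of pull-backs of $A_\varepsilon$ by isometries, and these are all unobstructed. So (F3) and Lemma 7.1 give
$$\dim_{loc}(\mathcal M_d:\mathbb R^k)\ge4h\rho(A).\tag{9}$$

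**Proof of Theorem A.** The upper bound is Proposition 4.1 together with (F3).

For the lower bound, let $d'<d$ with $\rho(d')>0$. Take the measure $\mu$ given by (F3) for $\mathcal M_{d'}$. By ergodicity, either almost every connection is unobstructed or almost every one is obstructed.

In the first case apply Lemma 7.1. In the second case, Lemma 6.1 shows that $G=SU(2)$ and that almost every connection is a constant field. Its density is $\rho(d')$ by the ergodic theorem, so (9) applies. In both cases $\dim_{loc}\ge4h\rho(d')$. Let $d'\uparrow d$. ∎

**Proof of Theorem B.** (1) The Euclidean bound gives $\rho(d)\le d^2\operatorname{vol}(N)/8\pi^2$. Proposition 4.1 gives the upper bound.

Complete $dx_1,dx_2$ to an oriented parallel orthonormal coframe by $\theta_3,\theta_4$. The ASD form $dx_1\wedge\theta_3+dx_2\wedge\theta_4$ is exact, so every nonzero multiple of it defines a constant field. After inducing to $G$, we can arrange $|F|\equiv d'$ for any $0<d'<d$. Now (9) gives the lower bound.

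(2) Dilations of $\mathbb R^4$ give $\rho(d)=d^2\rho(1)$. So $\mathcal D$ is empty, and Theorem A applies. ∎

**Proof of Theorem C(1).** Let $\mathcal K_r$ be the closed invariant set generated by the $\mathrm{dist}_X$-ball of radius $r$ about $[A]$. Uniform continuity of $E(\cdot,Q_1)$ gives $\rho(\mathcal K_r)\to\rho(A)$ as $r\to0$. Proposition 4.1 gives the upper bound, which is also in [MT1].

For the lower bound, fix $\tau>0$. By Lemma 6.1, every $B$ in the compact set $\{E(\cdot,Q_1)\ge\tau\}$ is unobstructed and has $Z(B)=\{\pm1\}$. In particular it lies in some $\mathcal E_{n,c}$.

A whole neighbourhood of $B$ lies in $\mathcal E_{n,4c}$, because the changes in (5) under a small perturbation $b$ can be absorbed into the left sides. For the second inequality this uses $[b,g]=[b,g-z]$ for central $z$.

By compactness and Lemma 5.1, there is $n_\tau$ with the following property for large $L$. A tile is good whenever it contains a unit cube of energy at least $\tau$ at distance at least $n_\tau$ from its ends. Every other tile has energy at most $\tau L+Cn_\tau$. Hence $\rho_L(A)\ge\rho(A)-\tau-o(1)$. Apply Proposition 5.4, and let $L\to\infty$ and then $\tau\to0$. ∎

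## 8. The value $d=1$

Let $G=SU(2)$, and let $N$ be the round $S^3$ or $S^1\times S^2$. A 2-sphere $\Sigma\subset X$ is **jumping** if $A|_\Sigma$ defines a nontrivial holomorphic rank-two bundle. Not jumping is an open condition. For an oriented orthonormal frame of $\Sigma$, put $F_\Sigma=\sqrt2\,F(e_1,e_2)$. Anti-self-duality gives $|F_\Sigma|\le|F|_{op}$.

**Lemma 8.1.** *Suppose $\operatorname{area}\Sigma\le4\pi$ and $|F_\Sigma|\le1$. Then $\Sigma$ is jumping if and only if its area is $4\pi$ and $F_\Sigma$ is parallel along $\Sigma$ with norm 1.*

*Proof.* By Grothendieck's theorem, a jumping sphere has a holomorphic line subbundle of degree at least 1. Let $\Pi$ be its orthogonal projection. The Chern–Weil formula gives
$$2\pi\le\int_\Sigma i\operatorname{tr}(\Pi F)-\|\bar\partial_A\Pi\|^2\le\tfrac12\int_\Sigma|F_\Sigma|\le2\pi.$$
Equality throughout gives the stated conditions. Conversely, under these conditions the eigenbundles of $F_\Sigma$ have degrees $\pm1$. ∎

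A *sweepout* of $N$ means the family $\{y\}\times S^2$ if $N=S^1\times S^2$. If $N=S^3$, it means the level spheres of a linear height function.

**Lemma 8.2.** *Suppose that no sphere of some fixed sweepout is jumping in any slice $\{t\}\times N$. Suppose also that $[A]$ is forward recurrent, or that its translates accumulate at the trivial connection in both time directions. Then $A$ is flat.*

*Proof.* Choose $s_j\le0$ and $t_j\to\infty$ such that the translates by $s_j$ and by $t_j$ have the same limit. In the first case take $s_j=0$. In the second take $s_j\to-\infty$, with trivial limit.

Close up $A|_{[s_j,t_j]\times N}$ to a connection on $S^1\times N$, by a modification on a unit interval that tends to zero in $C^1$. For large $j$, no sphere of the sweepout is jumping.

The holomorphic sections along the spheres then form a rank-two bundle over the two-dimensional parameter space of the spheres. At the poles of $S^3$ these sections are the constants. Evaluation identifies our bundle with the pull-back of this one, so $c_2=0$.

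It follows that $E(A,[s_j,t_j]\times N)\to0$. In the second case $A$ is flat. In the first case it is flat for $t\ge0$, and hence everywhere by recurrence. ∎

**Proof of Theorem D.** Let $y$ be arc length on $S^1$. Write $F=\omega_0\otimes F_0+F'$, where
$$\omega_0=(\mathrm{vol}_{S^2}-dt\wedge dy)/\sqrt2$$
and $F'$ is orthogonal to $\omega_0$. There is a constant field with $F'=0$ and $|F_0|=1$, whose eigenbundles have degrees $\pm1$ on $S^2$. So $\rho(1)>0$ for both norms.

If $|F_0|<1$ everywhere and $A$ is recurrent, then Lemmas 8.1 and 8.2 show that $A$ is flat. By Poincaré recurrence and (F3), $\rho(d)=0$ for $d<1$. Thus $1\in\mathcal D$ for both norms.

Now suppose $|F|\le1$, and put $v=1-|F_0|^2\ge|F'|^2$. The form $\omega_0$ is parallel. In the Weitzenböck formula for $F$, the $\omega_0$-component of the quadratic term is a multiple of the bracket of the two components of $F'$. Hence $|\nabla_A^*\nabla_AF_0|\le C|F'|^2$, and
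$$\Delta v+Cv\ge2|\nabla_AF_0|^2.$$
By the strong maximum principle, either $v>0$ everywhere, or $v\equiv0$ and $A$ is one of the above constant fields. Those are periodic under time translation.

Every recurrent point of $\mathcal M_1$ is therefore fixed or periodic. By the variational principle the topological entropy is zero. By (F2) the mean dimension is zero. ∎

**Proof of Theorem C(2).** Let $[A]\in\mathcal M_1$. Identify $F$ with a bundle map $\Phi:TS^3\to\mathrm{ad}$ of operator norm at most 1. For $n\in S^3$, the great sphere $\Sigma_n=n^\perp$ has unit normal $n$, and $F_{\Sigma_n}=\Phi n$. Put
$$\mathcal J=\{(t,n):\{t\}\times\Sigma_n\text{ is jumping}\}.$$
ASD connections are real-analytic in local Coulomb gauges. By Lemma 8.1, $\mathcal J$ is the zero set of the analytic function
$$(t,n)\longmapsto\int_{\{t\}\times\Sigma_n}\Bigl(|\nabla^{\Sigma_n}_A(\Phi n)|^2+(1-|\Phi n|^2)^2\Bigr).$$

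Suppose first that $\mathcal J$ projects onto $S^3$. By stratification and Sard's theorem, it contains the graph $t=\tau(n)$ of a smooth function on a connected open subset of $S^3$.

*The function $\tau$ is constant.* Otherwise the map $(n,x)\mapsto(\tau(n),x)$, defined on the five-dimensional set $x\perp n$, is somewhere a submersion to $X$. At each point of an open subset of $X$ there are then infinitely many unit vectors $n$ with $|\Phi n|=1$. So $\operatorname{rank}(1-\Phi^*\Phi)\le1$ there, and by analyticity everywhere. The singular values of $\Phi$ are thus $1,1,s$ at every point.

The Weitzenböck formula has the form
$$\nabla_A^*\nabla_A\Phi+2\Phi=c_0\operatorname{cof}\Phi$$
for a universal constant $c_0$. At any point, extend a unit top singular vector $n$ and its image $\xi$ by radial parallel transport. The function $\langle\Phi n,\xi\rangle$ has a local maximum there, so $2\le|c_0|s$.

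Hence $\Phi$ is uniformly invertible. Its polar part carries a left-invariant frame of $S^3$ to a global frame of $\mathrm{ad}$ in which $A$ is bounded. The Chern–Simons integrals of the slices are then bounded, so $A$ has finite energy. This contradicts $|F|\ge1$.

*The connection is BPST.* By analyticity, a whole slice $\{t_0\}\times S^3$ lies in $\mathcal J$. On this slice $\Phi$ is an isometry, and $(\nabla_v\Phi)n=0$ whenever $v\perp n$. Hence $(\nabla_v\Phi)n=\langle v,n\rangle\zeta$ for some section $\zeta$. The Bianchi identity gives $\zeta=0$.

So $A$ restricts on this slice to the spin connection of $S^3$, as does the BPST instanton centred at $t_0$. In temporal gauge the ASD equation determines all time derivatives from this restriction. By analyticity the two connections are gauge equivalent.

Every other $[A]\in\mathcal M_1$ therefore admits a sweepout with no jumping spheres, since spheres smaller than great spheres never jump. The BPST instanton is not recurrent, so Lemma 8.2 shows that all recurrent points of $\mathcal M_1$ are flat.

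The forward and backward limit sets of any point contain minimal sets, and so they contain the flat connection. A second application of Lemma 8.2 shows that every element other than the BPST translates is flat. In particular $\rho(1)=0$, so $1\notin\mathcal D$. ∎

## References

* [AHS] M. Atiyah, N. Hitchin, I. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A 362 (1978).
* [D] S. Donaldson, *The approximation of instantons*, Geom. Funct. Anal. 3 (1993).
* [DK] S. Donaldson, P. Kronheimer, *The Geometry of Four-Manifolds*, Oxford, 1990.
* [G] M. Gromov, *Topological invariants of dynamical systems and spaces of holomorphic maps I*, Math. Phys. Anal. Geom. 2 (1999).
* [HSU] H. Hess, R. Schrader, D. Uhlenbrock, *Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds*, J. Differential Geom. 15 (1980).
* [LW] E. Lindenstrauss, B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000).
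* [MT1] S. Matsuo, M. Tsukamoto, *Instanton approximation, periodic ASD connections, and mean dimension*, arXiv:0909.1141.
* [MT2] S. Matsuo, M. Tsukamoto, *Local mean dimension of ASD moduli spaces over the cylinder*, arXiv:1302.5977.
* [Ta] C. Taubes, *Path-connected Yang–Mills moduli spaces*, J. Differential Geom. 19 (1984).
* [T1] M. Tsukamoto, *Large dynamics of Yang–Mills theory: mean dimension formula*, arXiv:1407.2058.
* [T2] M. Tsukamoto, *Sharp lower bound on the curvatures of ASD connections over the cylinder*, arXiv:1204.1143.
* [T3] M. Tsukamoto, *Mean dimension of the dynamical system of Brody curves*, arXiv:1410.1143.
* [T4] M. Tsukamoto, *Gauge theory on infinite connected sum and mean dimension*, Math. Phys. Anal. Geom. 12 (2009).
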